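\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathcal{T}}

\title{Finding All Useless Arcs in Arbitrary Directed Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An arc of a flow network is useless if it lies on no simple $s,t$-path. We give a deterministic $O(n\log^2 n)$-time algorithm that finds all useless arcs of an arbitrary directed planar graph. Fakcharoenphol, Laekhanukit and Sukprasert [arXiv'17] solved this problem in linear time for plane graphs that have no clockwise cycle and whose non-terminal vertices have degree three. They asked whether these prerequisites can be dropped. We drop both, for all positions of $s$ and $t$, at the price of two logarithmic factors. The only earlier method that we know for arbitrary planar digraphs solves a separate disjoint paths problem for each arc.
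\end{abstract}

\section{Introduction}

Computing a maximum $s,t$-flow in a directed planar graph is a classical problem, and a natural first step is to discard arcs that no flow needs. Call an arc \emph{useful} if some simple $s,t$-path contains it, and \emph{useless} otherwise. The flow algorithm of Weihe~\cite{Weihe} assumes that every arc is useful. Biedl, Brejov\'a and Vina\v{r}~\cite{BBV} observed that no sufficiently fast way of ensuring this was known. Borradaile and Klein~\cite{BK} later obtained an $O(n\log n)$-time flow algorithm by another route, which left open the complexity of recognizing useless arcs. An arc $uv$ is useful exactly when there are disjoint paths from $s$ to $u$ and from $v$ to $t$, so in general digraphs the problem is NP-complete even for one arc~\cite{FHW}.

Fakcharoenphol, Laekhanukit and Sukprasert~\cite{FLS} gave a linear-time algorithm under two prerequisites: the embedding has no clockwise cycle, and all vertices other than $s$ and $t$ have degree three. Both can be enforced by reversing arcs~\cite{KNK} and replacing vertices by cycles. These operations preserve the maximum flow value, but they change which arcs are useful. The authors therefore asked for an algorithm without the prerequisites.

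In this paper we give such an algorithm. Its main ingredient is a recursive decomposition along curves that change direction, relative to the arcs they cross, only a constant number of times. The influence of everything beyond such a curve can be stored in a 2-CNF formula whose size is linear in the length of the curve. Where no suitable curve exists, we show that the problem splits into independent parts.

\subsection{Our Contributions}

\begin{theorem}\label{thm:main}
Given a directed planar graph with $n$ vertices and arcs, and two distinct vertices $s$ and $t$, one can find all arcs that lie on a simple $s,t$-path deterministically in $O(n\log^2 n)$ time.
\end{theorem}

The theorem also yields all vertices on simple $s,t$-paths, and all arcs that share a simple cycle with a given arc. We know of no earlier subquadratic bound for arbitrary planar digraphs, and of no near-linear bound even for testing one arc. We do not reach linear time: on graphs that meet its prerequisites, the algorithm of~\cite{FLS} remains faster. Our constants are absolute but very large.

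\subsection{Related Work}

The simplification algorithms of~\cite{BBV} and of Misio{\l}ek and Chen~\cite{MC} take at least quadratic time on directed planar graphs (see~\cite{FLS}). A single arc can be tested in polynomial time by the disjoint paths algorithms of Schrijver~\cite{Sch} or of Cygan, Marx, Pilipczuk and Pilipczuk~\cite{CMPP}. Linear time is known for some related two-path problems. Hatzel et al.~\cite{HMPS} find a simple path through a given vertex that shares a face with the source. Najar and Zabokritskiy~\cite{NZ} find two disjoint \emph{shortest} paths when all cycles have positive weight.

We build on several earlier ideas. Our labelings are a form of Schrijver's potentials on faces, and his algorithm also uses 2-SAT. We use the irrelevant vertex rule of~\cite{CMPP} as a black box. That paper also measures distance by alternations, contrasts curves of low alternation with concentric cycles, and has to control spirals and winding numbers. Our alternating search, and the recording of first reachable nodes on directed separator paths, follow Thorup~\cite{Thorup}. Separation by fundamental cycles is due to Lipton and Tarjan~\cite{LT}. What is new here is a way to handle all arcs at once in near-linear time.

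\section{Preliminaries and Background}

Throughout, $G$ is a connected loopless digraph embedded in the sphere. Paths and cycles of $G$ are directed and repeat no vertex.

\subsection{The Triangulation and Its Levels}

We work with an auxiliary plane digraph $D$ whose \emph{nodes} are the vertices and faces of $G$. For every arc, $D$ has a \emph{dual edge} from the face on its left to the face on its right, crossing the arc at its midpoint. For every corner of a face $z$ at a vertex $v$, it has an edge $v\to z$. The faces of $D$ are \emph{triangles}, one for each end of each arc. For an arc $e$, let $q_e$ be a point of $e$ inside the triangle at its head.

Paths, cycles and connectivity in $D$ ignore directions. A \emph{run} is a path of $D$ whose edges all point the same way. The \emph{distance} between two nodes is the least number of runs whose concatenation joins them.

Given a connected node set $X$, put $B_0=X$. Let $B_{j+1}$ consist of the nodes reachable from $B_j$ by a directed path if $j$ is even, and of the nodes that can reach $B_j$ if $j$ is odd. The \emph{level} of a node is the first $j$ such that $B_j$ contains it, and $B_j$ is the \emph{ball} of radius $j$ around $X$. A linear-time search computes the levels and a forest of \emph{root paths} to $X$. Levels are monotone along a root path, and its part between levels $j$ and $j'$ consists of at most $|j-j'|+1$ runs. The levels at the two ends of any run differ by at most two.

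We use two standard facts. First, since $D$ is a triangulation, two nodes outside a connected node set $B$ are joined by a path avoiding $B$ if and only if they lie in the same face of the induced graph $D[B]$. Second, given a spanning tree of a connected plane graph and two distinct faces, some fundamental cycle separates these faces, and one can be found in linear time.

\subsection{Concentric Cycles}

Let $X$ be a connected node set. Let $F_0$ consist of the faces in $X$ and the faces incident with vertices in $X$. To obtain $F_i$, take all faces that share a vertex with a face of $F_{i-1}$. Then close this set under out-neighbors in the dual graph $G^*$ if $i$ is odd, and under in-neighbors if $i$ is even.

\begin{lemma}\label{lem:cycles}
Every face of $F_i$ has distance at most $3i+1$ from $X$. For $i\ge1$, each component $Y$ of $G^*-F_i$ is bounded by a cycle of $G$, which has $Y$ on its left if $i$ is odd and on its right if $i$ is even. This cycle is disjoint from those bounding the components of $G^*-F_{i+1}$.
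\end{lemma}
\begin{proof}
Each round adds at most three to the distance. Since $F_i$ is connected in $G^*$, both $Y$ and its complement are connected. The dual edges between them all point the same way, so the corresponding arcs form a directed cycle. All faces at a vertex of this cycle belong to $F_{i+1}$.
\end{proof}

\begin{theorem}[Irrelevant vertex rule~\cite{CMPP}]\label{thm:irr}
For every $k$ there is $d(k)$ with the following property. Let a plane digraph with $k$ terminal pairs contain vertex-disjoint cycles $C_1,\dots,C_{d(k)}$ of alternating orientation, each enclosing the next, such that $C_1$ encloses no terminal. Then deleting a vertex of $C_{d(k)}$ does not change whether the pairs can be joined by vertex-disjoint paths.
\end{theorem}

Put $d=d(2)$. An arc or face is \emph{insulated} from a set of vertices if $d$ disjoint nested cycles of alternating orientation strictly separate it from that set. \emph{Deleting an arc $a$ that is insulated from $s$, $t$ and the ends of $e$ does not change whether $e$ is useful.} To see this, subdivide $e$ twice to obtain two terminal pairs. Then subdivide $a$, attach a small suitably oriented cycle to the new vertex, and apply Theorem~\ref{thm:irr}.

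\begin{lemma}\label{lem:ring}
There is a constant $r$ with the following property. Let $X,Y$ be connected node sets, measure levels from $X$, and let $\ell\ge 2r$. Suppose that all nodes of $Y$ have level at least $\ell+2r$. Then $X$ is separated from $Y$ by one of the following:
\begin{itemize}
\item[(a)] a simple cycle $\gamma$ of $D$ that consists of at most $r$ runs; or
\item[(b)] a cycle $Z$ of $G$ such that every face incident with a vertex of $Z$ is insulated from all vertices in $X\cup Y$.
\end{itemize}
All cycles involved lie between levels $\ell-r$ and $\ell+r$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cycles} there is a constant $k$ such that a face $z$ is insulated from every connected node set that avoids the ball $B_z$ of radius $k$ around $z$, by cycles within that ball. Take the root path $\pi$ of a node of $Y$, and a node $p$ on it with level in $[\ell,\ell+2]$. Let $B$ be the ball of radius $K$ around $p$, where $K$ is a large multiple of $k$, and put $r=2K+10$. If $B$ separates $X$ from $Y$, then so does a fundamental cycle of its search tree. This gives (a).

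Otherwise, apply Lemma~\ref{lem:cycles} with $i=1$ to the set of nodes of level at most $\ell$, and let $Z$ bound the component that contains the faces of $Y$. A face $z$ incident with $Z$ has level $\ell\pm O(1)$. Suppose that $B_z$ separates $X$ from $Y$. Then it meets $\pi$ at level $\ell\pm O(k)$, hence at distance $O(k)$ from $p$. So $B_z\subseteq B$, and $B$ separates too, a contradiction. Thus $X\cup Y$ extends to a connected set avoiding $B_z$, which gives (b).
\end{proof}

In case (b) we can add \emph{lanes} on one side of $Z$. These are two closed curves $\Lambda_1,\Lambda_2$ parallel to $Z$, with $\Lambda_1$ closer to $Z$. We subdivide the arcs they cross and turn each stretch of a lane into two opposite arcs. We may also add \emph{spokes}, which are paths drawn across the lanes inside a face. All new arcs lie in insulated faces. Hence they do not change the usefulness of $e$ if $s$, $t$ and the ends of $e$ belong to $X\cup Y$.

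Lanes permit the following routing. One path enters $\Lambda_1$, follows it, and leaves it by crossing $\Lambda_2$. Another path enters $\Lambda_2$, follows it, and leaves it, possibly by crossing $\Lambda_1$. If the four entries and exits use distinct arcs or spokes, the paths can be kept disjoint: each goes around its lane in the direction that avoids the crossing of the other.

\subsection{Strands and Labelings}\label{sec:label}

Let $\Delta$ be a triangulated disk cut out of $D$. A node on the cut may have several copies on the boundary $\partial\Delta$. An arc of $G$ crossed by the boundary leaves a \emph{stub} in $\Delta$. A copy of a vertex keeps the arcs on its side, and we picture it slightly inside $\Delta$. A \emph{strand} is a path in $\Delta$ whose ends are stubs or boundary vertices. We extend its drawing to $\partial\Delta$.

Give each vertex node $v$ a \emph{twin} $v^+$, with an edge $v\to v^+$ and an edge $z\to v^+$ for each edge $v\to z$. A twin has the level of its vertex and is counted as a boundary node if its vertex is one. A \emph{labeling} into an oriented tree $\T$ is a map $f$ from nodes and twins to vertices of $\T$ such that, for every edge $x\to y$, either $f(x)=f(y)$ or $f(x)\to f(y)$ is an edge of $\T$.

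Disjoint strands cut $\Delta$ into regions. Let $\T$ have a vertex for each region and an edge for each strand, directed from the region on its left to the region on its right. Label each face by its region. If a strand visits $v$, label $v$ and $v^+$ by its left and right regions. Otherwise label both by the region containing $v$. This is a labeling.

Conversely, let $f$ be a labeling into $\T$. Color an arc by the tree edge onto which its dual edge is mapped, if there is one. As $\T$ is a tree, every face at $v$ has label $f(v)$ or $f(v^+)$. Hence the colored arcs at $v$ all have the same color, and they alternately enter and leave $v$. So if the labels along $\partial\Delta$ traverse each tree edge once in each direction, then each color class contains a strand between those two places, and these strands are disjoint.

We also need a punctured version. Remove a point $q$ that lies on one strand and inside a triangle. Pass to the universal cover of $\Delta-q$, with deck transformation $\rho$. The lifted strands define an infinite tree $\T$ on which $\rho$ acts. The two halves of the punctured strand give a two-way infinite path of $\T$, the \emph{axis}. We identify it with $\mathbb Z$, so that $\rho$ adds $2$ and its edges point from even to odd numbers. The other strands give finite trees attached to the axis. In this setting, labelings are required to satisfy $f(\rho x)=\rho f(x)$.

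\begin{lemma}\label{lem:fold}
Suppose $\T$ arises from a subtree $\T'$ by $c$ additions of a leaf (of a $\rho$-orbit of leaves in the punctured case). Measure levels from $\partial\Delta$. Every labeling can be changed, only at levels above $10$ and only by moving labels towards $\T'$, so that all nodes of level at least $10c+10$ have labels in $\T'$.
\end{lemma}
\begin{proof}
Suppose all labels at levels at least $\ell$ lie in a subtree that has a leaf $y\notin\T'$ with neighbor $p$. Assume that the edge is $p\to y$. Let $U$ consist of the nodes and twins from which a directed path leads to level at least $\ell+10$. Then $U$ lies at levels at least $\ell+6$, and its neighbors lie at levels at least $\ell$. Replace the label $y$ by $p$ on $U$, and do the same for the whole orbit of $y$.

No edge enters $U$. An edge that leaves $U$ from a node labeled $y$ ends at a node labeled $y$. So the result is a labeling, and it avoids $y$ from level $\ell+10$ on. If the edge is $y\to p$, reverse all directions in this argument. Start with $\ell=10$ and repeat $c$ times.
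\end{proof}

\subsection{Formulas}\label{sec:cnf}

Labelings into a tree of constant size can be described by a 2-CNF formula of linear size. For a node $x$ and a tree edge $\varepsilon$, let the variable $x_\varepsilon$ say that $f(x)$ is on the head side of $\varepsilon$. Each literal then places $f(x)$ in a half-tree. We forbid $f(x)$ to lie in two disjoint half-trees. By the Helly property of subtrees, the variables of $x$ then determine a vertex. For an edge $x\to y$ we require $x_\varepsilon\Rightarrow y_\varepsilon$ for all $\varepsilon$. We also forbid $f(x)\in A$ together with $f(y)\in A'$ whenever the half-trees $A,A'$ are at distance at least two. For fixed $\varepsilon$, the variables along a run form a chain of implications.

\begin{lemma}\label{lem:project}
Let $\Phi$ be a 2-CNF formula, and let $V$ be a set of variables that is the union of $O(1)$ chains of implications of $\Phi$. In $O(|\Phi|)$ time one can find that $\Phi$ is unsatisfiable, or compute a 2-CNF formula of size $O(|V|)$ whose solutions are the restrictions to $V$ of the solutions of $\Phi$.
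\end{lemma}
\begin{proof}
Satisfiability is tested in linear time~\cite{APT}. Suppose $\Phi$ is satisfiable. An assignment to $V$ extends if and only if no true literal reaches a false literal over $V$ in the implication graph. Indeed, in that case we can make true everything reachable from a true literal, without conflict, and take the other values from any solution.

The literals over $V$ form $O(1)$ chains. It suffices to keep these chains and, for each literal and each chain, the implication to the first literal reachable on that chain. For one chain, these are found by backward searches from its literals in order, never revisiting a literal.
\end{proof}

\section{Overview of Our Algorithm}

The algorithm has three stages. In Section~\ref{sec:pre} we reduce to instances in which $s$ and $t$ are joined by a path $\Sigma$ of $D$ with $O(1)$ runs. A useful path may still cross $\Sigma$ many times by spiraling, but we show that only a part of it with $O(1)$ crossings matters. Cutting along $\Sigma$ turns this part into $O(1)$ strands in a disk.

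In Section~\ref{sec:dec} we divide the disk recursively into pieces bounded by $O(1)$ runs. When a deep region obstructs a separator, Lemma~\ref{lem:ring} either gives a way around it or lets us split it off as a new instance.

In Section~\ref{sec:dp} we compute, for each piece, a formula that describes the labelings outside it. The formula of the triangle containing $q_e$ decides whether $e$ is useful.

\section{Preprocessing The Plane Graph}\label{sec:pre}

\subsection{Cutting Off Spirals}

Let $C$ be a simple path or cycle of $D$ with $O(1)$ runs. Vertex nodes have no incoming edges in $D$, so $C$ contains only $O(1)$ of them. We split the rest of $C$ into $O(1)$ directed paths of faces, called \emph{segments}. A segment $S$ crosses arcs $a_1,\dots,a_m$ in this order, all in the same direction.

A \emph{lap} is a path from the midpoint of some $a_i$ to the midpoint of another $a_j$ that does not otherwise cross $S$. We number the arcs so that $i<j$. The lap and the part of $S$ between its ends form a simple closed curve. The arcs $a_{i+1},\dots,a_{j-1}$ cross this curve from one side, the \emph{back}, to the other, the \emph{front}. More precisely, the back is the side on which the tail half of $a_i$ meets the curve. The head half of $a_j$ then starts into the front. The midpoints of $a_1,\dots,a_{i-1}$ lie in the back, and those of $a_{j+1},\dots,a_m$ lie in the front. Therefore:
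\begin{itemize}
\item[$(*)$] A path that avoids the lap cannot pass from the front to the back. It can pass from the back to the front only through $a_{i+1},\dots,a_{j-1}$.
\end{itemize}
The lap is \emph{proper} if $s$ is in the back and $t$ is in the front. A \emph{core} for $e$ is a path $W$ through $q_e$ with the following two properties.
\begin{itemize}
\item Either $W$ starts at $s$, or it begins with a proper lap that ends before $q_e$, and $s$ reaches the tail of $a_i$ without using $a_i,\dots,a_m$.
\item Either $W$ ends at $t$, or it finishes with a proper lap that starts after $q_e$, and the head of $a_j$ reaches $t$ without using $a_1,\dots,a_j$.
\end{itemize}
In each item the notation refers to the lap in question.

\begin{lemma}\label{lem:core}
If $e$ is useful, then it has a core that meets $C$ only $O(1)$ times. If $e$ has a core $W$, then $e$ lies on an $s,t$-path whose part after $e$ is contained in $W$ and the front of the final lap of $W$, if there is one.
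\end{lemma}
\begin{proof}
Take an $s,t$-path through $e$. Follow it backward from $q_e$ until some segment has been crossed twice or $s$ is reached. Do the same forward. The resulting subpath meets $C$ only $O(1)$ times. If it begins or finishes with a lap, then by $(*)$ the original path lies in the back before that lap and in the front after it. So the lap is proper and the reachability condition holds.

Conversely, let $W$ be a core. If it begins with a lap, follow the promised path from $s$ until it meets $W$ or reaches the tail of $a_i$, and call this path $A$. By $(*)$, the rest of $W$ lies in the front of the lap, while $A$ stays in the back until it meets the lap. So $A$ joins $W$ before $e$. Symmetrically, we obtain a path $A'$ to $t$ that leaves $W$ after $e$ and stays in the front of the final lap. If both paths are present, then $A'$ starts in the front of the initial lap and avoids that lap, so it is disjoint from $A$. Joining $A$ and $A'$ through $W$ gives the required path.
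\end{proof}

\subsection{Bringing the Source and the Sink Together}

\begin{lemma}\label{lem:close}
In $O(n)$ time one can construct instances of total size $O(n)$, each with $s$ and $t$ at distance $O(1)$, and assign every arc to one of them, so that the arc is useful there if and only if it is useful in $G$.
\end{lemma}
\begin{proof}
We may assume that $s$ reaches $t$. Form the sets $F_i$ for $X=\{s\}$, and let $m$ be the last index such that $F_m$ contains no face at $t$ (or $m=0$ if there is none). Lemma~\ref{lem:cycles} gives disjoint nested cycles $Z_1,\dots,Z_m$ of alternating orientation that separate $s$ from $t$. They are found in linear time by growing the sets $F_i$ and then growing the component of $t$ for decreasing $i$.

Let $h$ be a large constant. Assign an arc to $i\in\{0,\dots,m\}$ if it lies on $Z_i$ or between $Z_i$ and $Z_{i+1}$, ignoring cycles that do not exist. Obtain $G_i$ by contracting $Z_{i-h}$ and its $s$-side to $s$, contracting $Z_{i+h}$ and its $t$-side to $t$, and deleting loops. Each arc survives in $O(h)$ instances. Tracing back the construction of the sets $F_j$ shows that $s$ and $t$ have distance $O(h)$ in $G_i$. An $s,t$-path of $G_i$ extends to one of $G$, because $s$ reaches $Z_{i-h}$ from its own side and can then follow this cycle, and likewise for $t$.

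It remains to show that a useful arc $e$ assigned to $i$ stays useful. We treat the contraction at $s$; the contraction at $t$ then follows by the symmetric argument. Let $X$ consist of the nodes on $Z_{i-h}$ and on its $s$-side. Let $Y$ consist of those on $Z_{i-1}$ and on its $t$-side. No run crosses two consecutive cycles, so $X$ and $Y$ have distance $\Omega(h)$. Apply Lemma~\ref{lem:ring} with a large constant $\ell$, where $h$ is chosen large compared with $\ell$. If some $s,t$-path through $e$ avoids $X$ after $e$, we are done, by starting it at its last vertex in $X$.

\emph{Case (a).} Take a core $W$ for $C=\gamma$ with $O(1)$ crossings, and let $\Delta$ be the disk bounded by $\gamma$ that contains $X$. Apart from a possible initial part starting at $s$, the path $W$ meets $\Delta$ in $c=O(1)$ strands, where $c$ does not depend on $\ell$. Apply Lemma~\ref{lem:fold} to their labeling, with $\T'$ the single region containing $s$. For large $\ell$ we obtain disjoint strands with the same ends that avoid $X$.

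The new strands lie in the closed regions that the old ones cut off from $s$. They visit no new vertex of $\gamma$, since labels near $\gamma$ are unchanged. Substituting them therefore gives a path $W'$. Each new strand is homotopic to the old one in the sphere minus $\{s,t\}$, so laps stay proper and $W'$ is a core. After $e$, it avoids $X$. If it finishes with a lap, then $X$ is disjoint from the closed curve of that lap and contains $s$, so $X$ lies in the back. Lemma~\ref{lem:core} now gives an $s,t$-path that avoids $X$ after $e$.

\emph{Case (b).} Take an $s,t$-path through $e$. We may assume that it meets $Z$ after $e$. Contract $X$, and add lanes on the side of $Z$ that contains $e$. Go from $s$ to the first vertex on $Z$ and take a spoke to $\Lambda_1$. Follow $\Lambda_1$ to the arc by which the old path last leaves $Z$ before $e$, and continue along the old path through $e$. When it next reaches $\Lambda_2$, follow $\Lambda_2$ to the arc by which the old path leaves $Z$ for the last time, and continue to $t$. So $e$ is useful in the contracted graph with the lanes, and hence also without them.
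\end{proof}

\section{Decomposition into Pieces}\label{sec:dec}

From now on, an \emph{instance} has $s$ and $t$ at distance $O(1)$. Let $\Sigma$ be the root path between $s$ and $t$, with levels measured from $s$. Let $\Delta$ be the disk obtained by cutting $D$ along $\Sigma$.

A \emph{piece} is a face of a connected subgraph of $D$ containing $\Sigma$, regarded as a triangulated disk. Its boundary walk is a concatenation of maximal runs, whose ends we call \emph{turns}. A \emph{decomposition} is a tree of pieces with root $\Delta$ and the triangles as leaves, in which every piece has $O(1)$ turns and is divided into $O(1)$ children by $O(1)$ runs. Its \emph{size} is the total length of the boundary walks.

\begin{lemma}\label{lem:dec}
Given an instance of size $n$, one can construct in $O(n\log^2 n)$ time a collection of instances with decompositions of total size $O(n\log^2 n)$. Their useful arcs determine those of the given instance within the same time.
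\end{lemma}

The rest of this section proves the lemma. Let $R$ be a large multiple of $d+r$, and put $J=10R$.

\subsection{Holes and Pruning}

In a piece $\Pi$ we measure levels from the set of all nodes not interior to $\Pi$. The level of a triangle is the least level of its nodes. A triangle is \emph{active} if its level is at most $J+R$, and \emph{near} if its level is less than $J-R$. Let $\Pi_J$ be the subgraph of $\Pi$ induced by the nodes of level at most $J$. Each inner face of $\Pi_J$ is either a triangle or a \emph{hole}, which contains nodes of higher level.

To \emph{prune} a hole $H$, form the sets $F_i$ for the set $X$ of all nodes that are not inside a hole of $\Pi$. For each component of $G^*-F_d$ inside $H$, delete everything strictly inside its bounding cycle.

Consider an arc $e$ with $q_e\notin H$. Each end of $e$ either lies outside $H$ or is incident with a face in $X$. So by Lemma~\ref{lem:cycles}, the deleted arcs are insulated from $s$, $t$ and the ends of $e$. Hence \emph{pruning $H$ preserves the usefulness of every arc $e$ with $q_e\notin H$.} Pruning keeps $G$ connected and leaves $\Pi_J$ unchanged. Triangles correspond to ends of arcs, so none is created. The triangles that survive in $H$ have level $J+O(d)$ both before and after pruning, so they are active.

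\subsection{Splitting a Piece}

We split pieces until they are triangles, and assign weights as follows. At even depth in the decomposition, each active triangle has weight one. At odd depth, each turn gives weight one to an incident triangle. A hole has the total weight of its triangles.

The inner edges of $\Pi_J$ outside the search forest form a spanning tree on the inner faces of $\Pi_J$. Let $F$ be a centroid of this tree, so that each branch at $F$ has at most half of the weight. The branches are arranged cyclically around $F$. They can be divided into at most three consecutive groups, each with at most half of the weight: take a longest possible first group, then one branch, then the rest. Let $\pi_1,\pi_2,\pi_3$ be the root paths of the nodes of $\partial F$ that separate the groups. If $F$ is a triangle, we use its three nodes. Any connected region of $\Pi$ that avoids $F$ and these paths has at most half of the weight.

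\paragraph*{Case 1: $F$ is a triangle.} Cut along $\partial F$ and $\pi_1,\pi_2,\pi_3$.

\medskip
Otherwise $F$ is a hole $H$. Apply Lemma~\ref{lem:ring} with $\ell=J-R/2$. Here $X$ consists of the nodes not interior to $\Pi$, and $Y$ consists of the nodes in $H$ or on $\partial H$ together with their neighbors.

\paragraph*{Case 2: we obtain a cycle $\gamma$ of $D$.} We first make $\gamma$ compatible with the root paths. Their parts at levels at least $J-R$ form at most three trees. Extend the trees that meet $\gamma$ to a spanning tree of their union with $\gamma$. Replace $\gamma$ by a fundamental cycle that separates $H$ from $\partial\Pi$. The new cycle has $O(R)$ runs, lies at levels at least $J-R$, and meets each $\pi_i$ in one subpath.

Cut along $\gamma$ and along the parts of the $\pi_i$ from $\partial\Pi$ to $\gamma$. The remaining parts of the $\pi_i$ are on or inside $\gamma$. So every child outside $\gamma$ has at most half of the weight.

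\paragraph*{Case 3: we obtain a cycle $Z$ of $G$.} Build a new instance $G_Z$ as follows. Add lanes inside $Z$, and delete everything outside $\Lambda_1$. Add a source with an arc to $\Lambda_1$, and a sink with a spoke from $\Lambda_2$. The two new terminals share a face, so they are at distance at most two.

\begin{lemma}\label{lem:split}
An arc $e$ with $q_e\in H$ is useful in $G$ if and only if $Z$ contains an arc that is useful in $G$ and $e$ is useful in $G_Z$.
\end{lemma}
\begin{proof}
By routing along the lanes, $e$ is useful in $G_Z$ if and only if it lies on an \emph{ear}: a path or cycle of $G$ that leaves $Z$, stays strictly inside $Z$, and returns to $Z$.

An $s,t$-path through $e$ contains such an ear. Its first and last vertices on $Z$ are distinct, and joining them along $Z$ shows that $Z$ has a useful arc.

Conversely, a useful arc of $Z$ gives disjoint paths from $s$ to a vertex $a\in Z$ and from a vertex $b\in Z$ to $t$, which otherwise lie outside $Z$. Add lanes inside $Z$, with spokes at $a$ and $b$. Route from $a$ along $\Lambda_1$ to the start of the ear, and from the end of the ear along $\Lambda_2$ to $b$. So $e$ is useful with the lanes, and hence also without them.
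\end{proof}

In $G_Z$ we prune all the other holes of $\Pi$ that lie inside $Z$, and we decompose the result recursively, starting at depth zero. In $G$ we prune $H$. The first operation preserves the answers for arcs with $q_e\in H$. The second preserves those for all other arcs, including the arcs of $Z$. Thus Lemma~\ref{lem:split} recovers all answers in $G$ from the two pruned graphs. At the end of the algorithm we carry out these recoveries in reverse order.

To finish the step, extend the search forest into what remains of $H$. This replaces $H$, in the tree of faces, by a subtree of triangles. Let the surviving triangles keep their weights. Each branch outside $H$ has at most half of the old total, so some triangle of $H$ has all its branches this light. Cut at that triangle as in Case~1.

\medskip
In every case we cut along $O(J)$ runs and create $O(1)$ children. A child gains $O(J)$ turns, and at odd depth it keeps at most half of the old ones. So all pieces have $O(1)$ turns. Earlier cuts are never affected by pruning, so we obtain a decomposition of each final graph.

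\subsection{Running Time Analysis}

Let $a(\Pi)$ be the number of active triangles of $\Pi$. The boundary of $\Pi$ has length at most $3a(\Pi)$. A step takes $O(a(\Pi))$ time, because all its searches, including those in Lemma~\ref{lem:ring} and in pruning, stay at levels at most $J+R$. Holes are treated as single faces in separation tests. In Case~3, the regions deleted from $H$ are handed to $G_Z$ by changing pointers along their boundaries.

We say that the triangles of these regions \emph{move} to $G_Z$. All other triangles of $G_Z$, including those of the lanes, are \emph{copies}. Triangles that are not copies are \emph{originals}, and there are $O(n)$ of them.

Active triangles stay active and near triangles stay near. No triangle inside $\gamma$ or $Z$ is near. After the step, an active triangle inside $\gamma$, or its counterpart in $G_Z$, is joined to the new boundary by $2R+O(1)$ runs along its root path. Its new level is at most $4R+O(1)<J-R$, so it becomes near. The triangles of the lanes are also near. This has three consequences.
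\begin{itemize}
\item An active triangle ends up inside $\gamma$, or moves, at most once.
\item All copies are near, so they are never copied again. In particular, each instance has $O(n)$ triangles.
\item The number of copies made in a step is at most a constant times the number of active originals in $\Pi$.
\end{itemize}

Give each active triangle of $\Pi$ a credit of $\log_2 a(\Pi)$. We pay for a triangle when it becomes active, and again when it ends up inside $\gamma$ or moves. Each payment is $O(\log n)$. It covers the triangle's own credit and the total increase, at most $a\log_2(1+1/a)\le2$, in the credits of the others in its piece.

At even depth, each active triangle that is not paid for again goes to a child that receives at most half of the active triangles, so it releases one unit of credit. At odd depth no additional credit is needed, and each active triangle moves, becomes a leaf, or is active in a child of even depth. So if there are $N$ triangles altogether, then $\sum_\Pi a(\Pi)=O(N\log n)$.

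Now run the same argument with credits on originals only. Copies appear only when an instance is created, at which point all its active originals are paid for anyway. So the number of active originals, summed over all steps, is $O(n\log n)$. Hence $N=O(n\log n)$ and $\sum_\Pi a(\Pi)=O(n\log^2 n)$. This proves Lemma~\ref{lem:dec}. \qed

\section{Determining the Useful Arcs}\label{sec:dp}

Fix an instance with a decomposition. We find its useful arcs in time linear in the size of the decomposition. In this section, levels are measured from $\partial\Delta$.

\subsection{Patterns}

By Lemma~\ref{lem:core} with $C=\Sigma$, it suffices to look for cores that meet $\Sigma$ only $O(1)$ times. Cutting along $\Sigma$ breaks such a core into $O(1)$ strands. Its \emph{pattern} records:
\begin{itemize}
\item the cyclic order of the strand ends along $\partial\Delta$, and the copy of a segment or vertex at which each end lies;
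\item the order of the strands along the core, and which of them contains $q_e$;
\item for each vertex of $\Sigma$ at which no strand ends, a copy that is not visited.
\end{itemize}
There are $O(1)$ possible records. We enumerate those in which the strands do not cross, consecutive strands meet at the two copies of one segment or vertex, and each end of the core is the correct terminal or a proper lap on the correct side of $q_e$. Properness can be read from the pattern, which determines the drawing of the lap and $\Sigma$ up to homeomorphism.

Fix a pattern. It determines the tree $\T$ of the punctured version in Section~\ref{sec:label}. On a fixed lift of $\partial\Delta$ we impose four conditions.
\begin{itemize}
\item[(B1)] The end faces of each copy of a segment have the labels prescribed by the pattern.
\item[(B2)] Each copy $v$ recorded as unvisited has $f(v)=f(v^+)$.
\item[(B3)] Consecutive strands that meet at a segment use the two stubs of the same arc.
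\item[(B4)] If the core begins or finishes with a lap, then its end arc satisfies the reachability condition in the definition of a core.
\end{itemize}
Under (B1), the labels along a segment traverse a directed path of $\T$, crossing each edge $\varepsilon$ of it once. The corresponding strand ends at the arc where the variable $x_\varepsilon$ changes value. So (B3) equates two variables for each face of the segment, and (B4) equates two consecutive variables at each arc that fails the condition. The failing arcs are found in linear time, by deleting the arcs of the segment and restoring them one at a time during a single search. Thus (B1)--(B4) form a 2-CNF formula of size $O(|\Sigma|)$.

Let $\lambda=10c+10$, where $c$ bounds the number of strands. Call a labeling \emph{normal} if all nodes and twins of level at least $\lambda$ have labels on the axis.

\begin{lemma}\label{lem:labeling}
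An arc $e$ is useful if and only if, for some pattern, the cover of $\Delta-q_e$ has a normal labeling satisfying (B1)--(B4).
\end{lemma}
\begin{proof}
A core gives a labeling that satisfies the four conditions, and Lemma~\ref{lem:fold} makes it normal.

Conversely, given a labeling, color the arcs by $\rho$-orbits of tree edges. The part of $e$ after $q_e$ is colored according to the labels around the head of $e$. Each vertex copy sees at most one color, and each color is conserved except at $\partial\Delta$ and at $q_e$. The color of the first half of the punctured strand has a start on the boundary but no end there, so it ends at $q_e$. Likewise the color of the second half starts at $q_e$. We thus obtain disjoint strands with the prescribed pattern.

By (B3) these strands join up in $G$. No vertex of $\Sigma$ is repeated: either its copies are the ends of consecutive strands, or one copy is unvisited by (B2). By (B4) the resulting path is a core, so $e$ is useful by Lemma~\ref{lem:core}.
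\end{proof}

\subsection{Bounding the Winding}

The tree $\T$ is infinite, because the path may wind around $e$ many times. We next show that a constant part of $\T$ suffices on the boundary of each piece. The \emph{height} of a label is the nearest vertex of the axis. A directed path of $\T$ contains at most one edge of the axis, so heights change by at most one along a run.

The part of the cover that lies over the complement of the interior of a piece $\Pi$ is the same for all punctures in $\Pi$. In it, choose a lift of one traversal of $\partial\Pi$, and a node $b_\Pi$ on that lift. Let $w$ be a large constant. The following definitions proceed from the root down.

An \emph{outer labeling} for $\Pi$ is a normal labeling of this part of the cover that satisfies (B1)--(B4) and has height at most $m_{\Pi'}+w$ at $b_{\Pi'}$ for every proper ancestor $\Pi'$. If outer labelings exist, $m_\Pi$ is their least height at $b_\Pi$. An outer labeling is \emph{low} if its height at $b_\Pi$ is at most $m_\Pi+w$.

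\begin{lemma}\label{lem:low}
The cover of $\Delta-q_e$ has a normal labeling satisfying (B1)--(B4) if and only if the triangle containing $q_e$ has a low outer labeling.
\end{lemma}
\begin{proof}
An outer labeling for that triangle labels the whole cover, which proves one direction. For the other, we descend through the pieces that contain $q_e$. Let $f$ be a normal labeling of the whole cover that satisfies (B1)--(B4) and the height bounds of all proper ancestors of $\Pi$. We modify it to satisfy the bound for $\Pi$ too.

Let $g$ be an outer labeling for $\Pi$ with height $m_\Pi$ at $b=b_\Pi$. Let $\delta$ be the height of $f$ minus the height of $g$. This function is $\rho$-invariant, so it is defined on the nodes of $\Delta$ not interior to $\Pi$. By (B1) it vanishes somewhere on $\partial\Delta$. It changes by at most two along any run that avoids the interior of $\Pi$.

If some node of $\partial\Pi$ has level at most $\lambda+10$, then $b$ is joined to $\partial\Delta$ by $O(1)$ such runs. In that case $\delta(b)\le w$ and we are done. Otherwise the root paths of all nodes of level at most $\lambda+10$ avoid $\Pi$. So there are constants $c_1,c_2$, independent of $w$, such that
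\[
|\delta|\le c_1 \ \text{ at levels at most }\lambda+10,
\qquad
\delta\ge\delta(b)-c_2 \ \text{ on }\partial\Pi .
\]
Take $w\ge c_1+c_2+2$ and suppose that $\delta(b)>w$. Let $k$ be the largest even integer not exceeding $\delta(b)-c_2$. Then $k\ge c_1$. At levels at least $\lambda$, both labelings take values on the axis $\mathbb Z$. Define
\[
f'=\begin{cases}
g & \text{at levels below }\lambda,\\
f-k & \text{in the interior of }\Pi,\\
\max(g,f-k) & \text{elsewhere.}
\end{cases}
\]
The maximum of two labelings into the axis is a labeling. Indeed, they cannot be in strictly opposite orders at the two ends of an edge, since this would traverse one edge of the axis in both directions.

The maximum equals $g$ at levels $\lambda$ to $\lambda+10$, and it equals $f-k$ on $\partial\Pi$. So on every edge $f'$ agrees with one of the three labelings, and $f'$ is a normal labeling that satisfies (B1)--(B4). Its height never exceeds the larger of the heights of $f$ and $g$, so the ancestors' bounds still hold. Its height at $b$ is $m_\Pi+\delta(b)-k\le m_\Pi+c_2+2\le m_\Pi+w$.
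\end{proof}

\subsection{Computing the Formulas}

Let $\T_0$ be the part of $\T$ with heights in $[-\kappa,\kappa]$, for a constant $\kappa$ that is large compared with $w$. We make two passes over the decomposition. All formulas have variables for the nodes and twins on a boundary walk, and they include the constraints of its edges. These variables form $O(1)$ chains, since the walk has $O(1)$ runs and hence $O(1)$ vertex nodes. So Lemma~\ref{lem:project} applies to them.

\paragraph*{Inner formulas.} The inner formula of $\Pi$ describes the restrictions to $\partial\Pi$ of the normal labelings of the unpunctured disk $\Pi$ into $\T_0$. For a triangle we write it down directly. For any other piece, we take the inner formulas of its children, equate the copies of the nodes and twins that are glued together, and apply Lemma~\ref{lem:project}.

The nearest-point map from $\T$ onto $\T_0$ sends normal labelings to normal labelings. So, for boundary labels in $\T_0$, the inner formula also describes extendability to a normal labeling into $\T$. After a shift by a power of $\rho$, it does the same for any translate of $\T_0$.

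\paragraph*{Outer formulas.} The outer formula of $\Pi$ describes the restrictions of its low outer labelings to the chosen lift of $\partial\Pi$. All these labels have height $m_\Pi\pm O(1)$. We store the integer $m_\Pi$ and use variables only for the tree edges in this range. At the root, the formula consists of (B1)--(B4), the edge constraints, and the condition that the last label of the traversal is the $\rho$-image of the first.

Suppose the outer formula of $\Pi$ is known, and let $\Pi_1$ be a child. The boundary of $\Pi$ and the new cuts form a connected graph with $O(1)$ runs. In the cover for $\Pi_1$ we can therefore choose a lift of each sibling, and a lift of one traversal of $\partial\Pi_1$, whose boundary nodes are all within $O(1)$ runs of $b_\Pi$. Their labels have height $m_\Pi\pm O(1)$, so they lie in one translate of $\T_0$.

An outer labeling for $\Pi_1$ consists of a low outer labeling for $\Pi$, normal labelings of the lifted siblings, and a labeling of the lifted walk $\partial\Pi_1$, all of which agree on shared nodes and twins. Two occurrences of one node are lifts that differ by some $\rho^j$ with $|j|=O(1)$. The exponent is constant along each shared run, so the exponents can be read from the constant-size arrangement of the runs. Agreement means that the two labels differ by the same $\rho^j$, which is a set of equalities between variables.

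We take these equalities together with the outer formula of $\Pi$, the shifted inner formulas of the siblings, and the edge constraints of $\partial\Pi_1$. The resulting formula describes exactly the boundary labels of the outer labelings for $\Pi_1$. If it is unsatisfiable, no triangle of $\Pi_1$ succeeds for this pattern. Otherwise we find $m_{\Pi_1}$ by testing $O(1)$ heights, add the bound $m_{\Pi_1}+w$ at $b_{\Pi_1}$, and apply Lemma~\ref{lem:project}.

In both passes, the work at a piece is linear in the boundary lengths of the piece and its children.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discard loops and everything outside the weak component of $s$. If $s$ does not reach $t$, all arcs are useless. Otherwise compute an embedding in linear time~\cite{HT}, and apply Lemmas~\ref{lem:close} and~\ref{lem:dec}. This gives instances with decompositions of total size $O(n\log^2 n)$.

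For each instance and each of its $O(1)$ patterns, run the two passes. By Lemmas~\ref{lem:labeling} and~\ref{lem:low}, an arc $e$ is useful in its instance exactly when, for some pattern, the outer formula of the triangle containing $q_e$ is satisfiable. Lemmas~\ref{lem:dec} and~\ref{lem:close} then give the answers for the input graph. The total time is $O(n\log^2 n)$.
\end{proof}

\section{Conclusions and Open Problems}

We have shown that the useless arcs of any directed planar graph can be found in $O(n\log^2 n)$ time, with no assumption on cycles, degrees or terminals. Apart from the logarithmic factors, this answers the question of~\cite{FLS} about removing the prerequisites.

Whether linear time is possible remains open. One logarithmic factor comes from balanced separation. The other comes from the copies made in Case~3, and might be saved by letting nearby holes share one new instance. The question of~\cite{FLS} about graphs on other surfaces also remains open.

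\end{document}
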